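\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\inv}{inv}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}[lemma]{Problem}

\title{A short proof of Verkama's theorem on patterns and connectivity in inversion graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Fix \(k \geq 2\). Verkama (2026) showed that the \(\sigma\)-avoiding permutations of size \(n\) with \(k\)-connected inversion graphs all have at least \(kn - O(1)\) inversions if and only if \(\sigma\) avoids \(321\), \(2341\) and \(4123\). We give a short proof that treats every \(k\) at once and needs no ear decompositions. It consists of deleting the leftmost or the lowest point of the permutation repeatedly, and counting the edges that disappear. The same count gives Verkama's bound \(\frac{k+1}{2}n - O(1)\) for arbitrary \(k\)-connected inversion graphs.
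\end{abstract}

\tableofcontents

\section{Introduction}

Joining two entries of a permutation \(\pi\) whenever the larger precedes the smaller produces its inversion graph \(G_\pi\), which has \(\inv(\pi)\) edges. If this graph is \(k\)-connected, then counting degrees gives \(\inv(\pi) \geq \frac k2 |\pi|\). Prompted by work on \(1324\)-avoiders with few inversions \cite{LV}, Verkama \cite{Ver} recently found two improvements of this estimate. The first needs no further hypothesis.

\begin{theorema}[Verkama] \label{thm:A}
  Let \(k \geq 1\). If \(G_\pi\) is \(k\)-connected, then
  \begin{equation*}
    \inv(\pi) \geq \frac{k+1}{2}|\pi| - \binom{k+1}{2}.
  \end{equation*}
\end{theorema}

The second is the main theorem of \cite{Ver}. It says when forbidding a pattern raises the coefficient to \(k\).

\begin{theorema}[Verkama] \label{thm:B}
  For an integer \(k \geq 2\) and a pattern \(\sigma\), these three conditions are equivalent.
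  \begin{enumerate}[(i)]
    \item For some constant \(C = C(k, \sigma)\), we have \(\inv(\pi) \geq k|\pi| - C\) whenever \(\pi\) avoids \(\sigma\) and \(G_\pi\) is \(k\)-connected.
    \item The pattern \(\sigma\) avoids \(321\), \(2341\) and \(4123\).
    \item Each component of \(G_\sigma\) is a path or a \(4\)-cycle.
  \end{enumerate}
\end{theorema}

The difficult implication is from (iii) to (i). Verkama's proof, the only one we know of, starts with \(k = 2\). It develops induced, greedy and anchored ear decompositions, and determines how the ears sit in the plot of \(\pi\). It then proves (i) for paths and for \(3412\), and shows that (i) is preserved by direct sums. For larger \(k\), it takes \(k\) disjoint paths, alters the union of each two of them into a \(2\)-connected inversion graph avoiding a longer pattern, and adds up the resulting bounds.

We replace both stages by one deletion process. It rests on the observation that if we only ever delete leftmost and lowest points, then every deleted point with a remaining neighbor is adjacent to the leftmost or the lowest remaining point. When one of these two has \(k\) deleted neighbors, we delete it and count \(k\) edges. Otherwise we delete both and count \(k+1\) edges. This already proves Theorem~\ref{thm:A}. For Theorem~\ref{thm:B}, a pigeonhole argument shows that the second case arises at most \(k^2|\sigma|\) times.

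We obtain Theorem~\ref{thm:B} in full, with \(C = k^3|\sigma|\). The longer argument of \cite{Ver} gives a smaller constant, of order \(k^2|\sigma|\). That paper also has a separate theorem on weak \(2\)-connectivity, which we do not consider.

Several ingredients have precedents. Verkama's greedy ears for \(k = 2\) also prefer a single vertex, and otherwise add a pair that completes a \(3412\) at a small separator. Stacking patterns across such separators and using Menger's theorem are ideas from \cite{Ver} as well. Our separators are instances of the scanlines of Bodlaender, Kloks and Kratsch \cite{BKK}, and our selection rule resembles the maximum cardinality search of Tarjan and Yannakakis \cite{TY}. Zhang and Huang \cite{ZH} bounded the size of \(2\)-connected chordal bipartite graphs by deleting a vertex or an adjacent pair at a time.

\paragraph{Outline}

Section~\ref{sec:peeling} describes the process and proves Theorem~\ref{thm:A}. Section~\ref{sec:paths} records two standard facts on paths and cycles, and Section~\ref{sec:patterns} proves Theorem~\ref{thm:B}. Section~\ref{sec:future} returns to the constants. The examples showing that (ii) is necessary are in Appendix~\ref{sec:appendix}.

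\paragraph{Preliminaries}

All permutations are nonempty, and a single vertex counts as a path. We identify the vertices of \(G_\pi\) with the points \((i, \pi(i))\). Two points are adjacent if one is northwest of the other, and nonadjacent if one is southwest of the other. Both relations are transitive. A set of points \emph{contains} \(\sigma\) if some of its points, read from left to right, have heights in the same relative order as \(\sigma\). Otherwise it \emph{avoids} \(\sigma\).

The direct sum \(\sigma_1 \oplus \dots \oplus \sigma_q\) is formed by placing a copy of each \(\sigma_i\) entirely southwest of the next. Every permutation is the direct sum of the patterns formed by the components of its inversion graph.

A graph is \emph{\(k\)-connected} if it has more than \(k\) vertices and stays connected after the removal of any set of fewer than \(k\) vertices. We use Menger's theorem \cite{Men} in the following form (see \cite[Section~3.3]{Die}). If \(A\) and \(B\) are sets of at least \(k\) vertices in a \(k\)-connected graph, possibly overlapping, then there are \(k\) vertex-disjoint paths that start in \(A\) and end in \(B\).

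\section{Peeling a permutation} \label{sec:peeling}

Let \(\pi \in S_n\) have a \(k\)-connected inversion graph.

\begin{construction} \label{const:peel}
  Delete the \(k\) leftmost points of \(\pi\). Then repeat the following step until no points remain. Let \(R\) be the set of remaining points, \(u\) its leftmost point and \(v\) its lowest point; possibly \(u = v\). Let \(d(u)\) and \(d(v)\) be their numbers of neighbors among the points already deleted.
  \begin{enumerate}[(i)]
    \item If \(d(w) \geq k\) for some \(w \in \{u, v\}\), delete one such \(w\). This is a \emph{single step}.
    \item Otherwise, delete both \(u\) and \(v\). This is a \emph{double step}.
  \end{enumerate}
  Let \(T\) be the number of double steps.
\end{construction}

At the start of a step, let \(L\) be the set of points that are southwest of every point of \(R\), that is, left of \(u\) and below \(v\). Let \(Z\) be the set of points in neither \(L\) nor \(R\); see Figure~\ref{fig:step}. There are no edges between \(L\) and \(R\).

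\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=0.75, dot/.style={circle, fill, inner sep=1.7pt}]
    \fill[black!15] (0,0) rectangle (3,3);
    \fill[black!15] (3,3) rectangle (7,7);
    \draw[gray] (3,0) -- (3,7) (0,3) -- (7,3);
    \coordinate (u) at (3,6);
    \coordinate (v) at (6,3);
    \coordinate (y) at (2,4.5);
    \coordinate (x) at (4.5,2);
    \draw[thick] (y) -- (x) -- (u) -- (v) -- cycle;
    \foreach \p in {u,v,x,y} \node[dot] at (\p) {};
    \node[above right] at (u) {\(u\)};
    \node[above right] at (v) {\(v\)};
    \node[left] at (y) {\(y\)};
    \node[below] at (x) {\(x\)};
    \node at (1.5,1.5) {\(L\)};
    \node at (5.6,5.6) {\(R\)};
    \node at (1.1,6.3) {\(Z\), type (a)};
    \node at (5.3,0.6) {\(Z\), type (b)};
  \end{tikzpicture}
  \caption{The sets \(L\), \(Z\) and \(R\) at a double step, with the occurrence \(yuxv\) of \(3412\) found in Lemma~\ref{lem:3412}.}
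  \label{fig:step}
\end{figure}

\begin{lemma} \label{lem:corner}
  At every step, each point of \(Z\) is of one of two types:
  \begin{enumerate}[(a)]
    \item left of \(u\) and above \(v\), and hence adjacent to \(v\);
    \item right of \(u\) and below \(v\), and hence adjacent to \(u\).
  \end{enumerate}
  Moreover, \(k \leq |Z| \leq d(u) + d(v)\). At a double step, \(u\) is northwest of \(v\).
\end{lemma}

\begin{proof}
  Let \(z \in Z\). If \(z\) is left of \(u\), then it is above \(v\), because \(z \notin L\). If \(z\) is right of \(u\), then it must have been deleted as a lowest point, so it is below \(v\). This gives the two types and the upper bound on \(|Z|\).

  If \(L\) is nonempty, then \(Z\) separates \(L\) from \(R\). If \(L\) is empty, then \(Z\) contains the \(k\) points deleted at the outset. In both cases \(|Z| \geq k\). Finally, \(u = v\) would give \(d(u) \geq |Z| \geq k\). So at a double step the leftmost point \(u\) differs from the lowest point \(v\), and is northwest of it.
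\end{proof}

\begin{corollary} \label{cor:count}
  We have \(\inv(\pi) \geq k(n-k) - (k-1)T\).
\end{corollary}

\begin{proof}
  Count an edge when the last of its endpoints is deleted. A single step deletes one point and counts at least \(k\) edges. A double step deletes two adjacent points and counts \(d(u) + d(v) + 1 \geq k + 1 = 2k - (k-1)\) edges. The steps delete \(n - k\) points in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Since \(2T \leq n - k\), Corollary~\ref{cor:count} gives \(\inv(\pi) \geq \frac{k+1}{2}(n-k)\).
\end{proof}

\section{Paths and cycles} \label{sec:paths}

The next two lemmas are well known; compare \cite[Propositions~1.16 and~1.17]{BV} and \cite[Propositions~2.3 and~2.4]{TV}. We prove them to keep the paper self-contained.

\begin{lemma} \label{lem:cycles}
  If \(G_\tau\) is a cycle, then \(\tau\) is \(321\) or \(3412\). If \(\sigma\) avoids \(321\), \(2341\) and \(4123\), then each component of \(G_\sigma\) is a path or a \(4\)-cycle.
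\end{lemma}

\begin{proof}
  If \(G_\tau\) is a cycle, then the first entry and the entry \(1\) both have degree two, so \(\tau\) begins \(3, a, 1\). Either \(a = 2\) and \(3, 2, 1\) form a triangle, or \(a > 3\) and \(3, a, 1, 2\) form a \(4\)-cycle. This cycle must be all of \(G_\tau\).

  Since \(\sigma\) avoids \(321\), the neighbors of any point are pairwise nonadjacent. They therefore form an increasing sequence, lying entirely northwest or entirely southeast of that point. Three neighbors would give \(2341\) or \(4123\). Thus \(G_\sigma\) has maximum degree at most two, and the first claim applies to its cycles.
\end{proof}

\begin{lemma} \label{lem:paths}
  Suppose that \(G_\tau\) is a path on \(m\) vertices. Then every induced path on more than \(m\) vertices in an inversion graph contains \(\tau\).
\end{lemma}

\begin{proof}
  We may assume \(m \geq 2\). Consider any induced path \(p_1 p_2 \dots p_\ell\) in an inversion graph. By transitivity, a point adjacent to neither end of an edge is southwest of both ends or northeast of both. Hence every pair \(p_i, p_j\) with \(j \geq i+2\) has the same relative position as \(p_i, p_\ell\), and so as \(p_1, p_\ell\). After reversing the path if necessary, \(p_i\) is southwest of \(p_j\) for all such pairs. Also by transitivity, the edges of the path point alternately southeast and northwest.

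  The pattern of the path is therefore determined by \(\ell\) and the direction of its first edge. If \(\ell > m\), the subpaths \(p_1 \dots p_m\) and \(p_2 \dots p_{m+1}\) realize both directions, so one of them is an occurrence of \(\tau\).
\end{proof}

\section{Patterns between double steps} \label{sec:patterns}

By Corollary~\ref{cor:count}, what we need is a bound on \(T\). Let \(k \geq 2\), and number the double steps of Construction~\ref{const:peel} by \(1, \dots, T\), ignoring the single steps. Write \(u_r\), \(v_r\), \(L_r\), \(Z_r\) and \(R_r\) for the points and sets at the start of double step \(r\). The definitions and Lemma~\ref{lem:corner} give
\begin{equation} \label{eq:nested}
  L_1 \subseteq \dots \subseteq L_T, \qquad R_1 \supseteq \dots \supseteq R_T, \qquad k \leq |Z_r| < 2k.
\end{equation}

\begin{definition}
  A point is \emph{missed} at double step \(r\) if it belongs to \(Z_r\) and is nonadjacent to one of \(u_r\) and \(v_r\).
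\end{definition}

The proof plays two facts against each other: every double step misses some points, but no point is missed often.

\begin{lemma} \label{lem:3412}
  Among any \(k\) points of \(Z_r\), there are two that are missed at step \(r\) and form an occurrence of \(3412\) together with \(u_r\) and \(v_r\).
\end{lemma}

\begin{proof}
  Since \(d(u_r) < k\), one of the \(k\) points, say \(y\), is nonadjacent to \(u_r\). It must be of type (a), and it must lie below \(u_r\). Likewise one of them, say \(x\), is nonadjacent to \(v_r\), so it is of type (b) and lies left of \(v_r\). The four points read \(y, u_r, x, v_r\) from left to right, and \(x, v_r, y, u_r\) from bottom to top.
\end{proof}

\begin{lemma} \label{lem:missed}
  Each point is missed at fewer than \(k\) double steps.
\end{lemma}

\begin{proof}
  Let \(z\) be missed at steps \(r_1 < \dots < r_j\). Assume that \(z\) was deleted as a leftmost point; for a lowest point, exchange the two axes. At each step \(r_i\), the point \(z\) is then of type (a). It is thus nonadjacent to \(u_{r_i}\), which means that \(u_{r_i}\) is above \(z\). In turn, \(z\) is above \(v_{r_j}\). So the \(j\) points \(z, u_{r_1}, \dots, u_{r_{j-1}}\), all deleted as leftmost points before step \(r_j\), lie northwest of \(v_{r_j}\). Hence \(j \leq d(v_{r_j}) < k\).
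\end{proof}

\begin{proposition} \label{prop:box}
  Suppose that \(G_\tau\) is a path or a \(4\)-cycle. If \(1 \leq s < t \leq T\) and \(t - s = k^2|\tau|\), then \(R_s \cap L_t\) contains \(\tau\).
\end{proposition}

\begin{proof}
  Throughout, \(r\) ranges over the \(k^2|\tau|\) indices with \(s \leq r < t\).

  First, let \(G_\tau\) be a \(4\)-cycle, so that \(\tau = 3412\) by Lemma~\ref{lem:cycles}. For each \(r\), Lemma~\ref{lem:3412} gives an occurrence \(Q_r\) of \(3412\) consisting of \(u_r\), \(v_r\) and two points missed at step \(r\). It is disjoint from \(L_s \subseteq L_r\) and from \(R_t \subseteq R_r \setminus \{u_r, v_r\}\). Each point is deleted once and missed at most \(k-1\) times, so it belongs to at most \(k\) of the sets \(Q_r\). There are \(4k^2\) of these sets, while \(|Z_s \cup Z_t| < 4k\). Hence some \(Q_r\) is also disjoint from \(Z_s \cup Z_t\), and so it lies in \(R_s \cap L_t\).

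  Now let \(G_\tau\) be a path on \(m\) vertices. By Menger's theorem, there are \(k\) disjoint paths from \(Z_s\) to \(Z_t\). Choose them with as few vertices in total as possible. Then each is induced, meets \(Z_s\) only in its first vertex, and meets \(Z_t\) only in its last.

  By \eqref{eq:nested}, each path starts outside \(R_r\) and ends outside \(L_r\). As no edge joins \(L_r\) to \(R_r\), it meets \(Z_r\). The paths thus contain at least \(k\) points of \(Z_r\), and by Lemma~\ref{lem:3412}, two of these are missed at step \(r\). Summing over \(r\), the vertices of the paths are missed at least \(2k^2m\) times. By Lemma~\ref{lem:missed} there are more than \(2km\) such vertices, so one path \(P\) has more than \(2m\) vertices.

  Without its first vertex, \(P\) is disjoint from \(Z_s\) and ends outside \(L_s\), so it lies in \(R_s\). Without its last vertex, \(P\) is disjoint from \(Z_t\) and starts outside \(R_t\), so it lies in \(L_t\). The interior of \(P\) is therefore an induced path in \(R_s \cap L_t\) on at least \(2m - 1\) vertices. It contains \(\tau\), trivially if \(m = 1\) and by Lemma~\ref{lem:paths} if \(m \geq 2\).
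\end{proof}

It remains to put the components of \(\sigma\) in a row.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  If \(\sigma\) contains \(\rho \in \{321, 2341, 4123\}\), then the \(\rho\)-avoiding permutations of Lemma~\ref{lem:examples} in the appendix also avoid \(\sigma\), and (i) fails. So (i) implies (ii). Lemma~\ref{lem:cycles} shows that (ii) implies (iii).

  Assume (iii), and write \(\sigma = \sigma_1 \oplus \dots \oplus \sigma_q\), where each \(G_{\sigma_i}\) is a path or a \(4\)-cycle. Apply Construction~\ref{const:peel} to a \(\sigma\)-avoiding \(\pi \in S_n\) with a \(k\)-connected inversion graph. Suppose that \(T > k^2|\sigma|\). Then the numbers
  \begin{equation*}
    t_0 = 1, \qquad t_i = t_{i-1} + k^2|\sigma_i| \quad (1 \leq i \leq q)
  \end{equation*}
  are all at most \(T\). Proposition~\ref{prop:box} gives an occurrence of \(\sigma_i\) in \(R_{t_{i-1}} \cap L_{t_i}\) for every \(i\). Since \(L_{t_i}\) is entirely southwest of \(R_{t_i}\), these combine into an occurrence of \(\sigma\), a contradiction. Hence \(T \leq k^2|\sigma|\), and Corollary~\ref{cor:count} yields
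  \begin{equation*}
    \inv(\pi) \geq kn - k^2 - (k-1)k^2|\sigma| \geq kn - k^3|\sigma|. \qedhere
  \end{equation*}
\end{proof}

\section{Future directions} \label{sec:future}

\paragraph{On the constants}

Corollary~\ref{cor:count} discards the edges among the first \(k\) points, as well as any surplus gained at a step. This loses something already for \(k = 2\), where Verkama proves Theorem~\ref{thm:A} with the constant \(2\) in place of \(3\). Data reported in \cite{Ver} suggest that the constant \(k\) works in general.

\begin{problem}
  Can keeping track of the surplus in Construction~\ref{const:peel} improve the constant in Theorem~\ref{thm:A} to \(k\)?
\end{problem}

\appendix
\section{Some constructions} \label{sec:appendix}

We finish with the examples that show that (i) implies (ii) in Theorem~\ref{thm:B}. For \(321\) we use two parallel rows of points in place of the inflated ladders of \cite{Ver}. For \(2341\) we use Verkama's family, trimmed at one end and written out explicitly.

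\begin{lemma} \label{lem:examples}
  Let \(m \geq k \geq 2\) and \(\rho \in \{321, 2341, 4123\}\). There is a \(\rho\)-avoiding permutation \(\pi\) such that \(G_\pi\) is \(k\)-connected and \(\inv(\pi) \leq k|\pi| - m\).
\end{lemma}

\begin{proof}
  For \(\rho = 321\), let \(\pi\) be the pattern of the \(2m\) points
  \begin{equation*}
    p_i = \left(i,\ i + k - \tfrac12\right), \qquad q_i = \left(i + k - \tfrac12,\ i\right), \qquad 1 \leq i \leq m.
  \end{equation*}
  It is a union of two increasing sequences, so it avoids \(321\). Its edges are the pairs \(p_i q_j\) with \(|i - j| < k\). Hence \(\inv(\pi) \leq (2k-1)m = k|\pi| - m\).

  Remove fewer than \(k\) vertices, and call \(i\) \emph{intact} if the edge \(p_i q_i\) survives. Any \(k\) consecutive indices include an intact one, so every surviving vertex has a neighbor with an intact index. It now suffices to connect the edges \(p_i q_i\) and \(p_j q_j\) for successive intact indices \(i < j\). We have \(j - i \leq k\). If \(j - i < k\), then \(p_i q_j\) is an edge. If \(j - i = k\), then each of the \(k-1\) indices in between has lost exactly one vertex. The survivor among \(p_{i+1}\) and \(q_{i+1}\) has a neighbor on both edges. So \(G_\pi\) is \(k\)-connected.

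  For \(\rho = 2341\), concatenate the blocks
  \begin{equation*}
    (a_i, b_i, c_i, d_i) = (4i+7,\ 4i,\ 4i+5,\ 4i+2), \qquad i = 0, 1, \dots, m,
  \end{equation*}
  and omit \(b_0\). The resulting sequence has \(4m+3\) distinct entries, and it begins with the triangle \(a_0, c_0, d_0 = 7, 5, 2\). For \(i \geq 1\), the inversions ending in block \(i\) are as follows.
  \begin{center}
    \begin{tabular}{c|c|c}
      entry & larger entries to its left & their pattern \\ \hline
      \(a_i\) & none & \\
      \(b_i\) & \(a_{i-1},\ c_{i-1},\ a_i\) & \(213\) \\
      \(c_i\) & \(a_i\) & \(1\) \\
      \(d_i\) & \(a_{i-1},\ a_i,\ c_i\) & \(132\)
    \end{tabular}
  \end{center}
  Thus there are \(7m + 3\) inversions. No entry is preceded by three larger entries in increasing order, so the sequence avoids \(2341\). Its inversion graph is \(2\)-connected by induction on \(m\), since the path \(c_{i-1} b_i a_i c_i d_i a_{i-1}\) runs through all of block \(i\) and joins two distinct earlier vertices.

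  Now prepend a decreasing sequence of \(k - 2\) entries larger than all the others, and let \(\pi\) be the resulting pattern. Each new entry exceeds everything to its right, so \(\pi\) still avoids \(2341\). Each is also adjacent to all other vertices, so \(G_\pi\) is \(k\)-connected. Since \(2|\pi| \geq 8m + 6\), we have
  \begin{equation*}
    \inv(\pi) \leq 7m + 3 + (k-2)|\pi| \leq k|\pi| - m.
  \end{equation*}

  Finally, \(4123\) is the inverse of \(2341\). The inverse of the last permutation therefore avoids \(4123\), and it has an isomorphic inversion graph.
\end{proof}

\end{document}
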